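\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\WW}{\mathbb W}
\newcommand{\Ua}{\mathrm U}
\newcommand{\mf}{\mathfrak}
\newcommand{\del}{\partial}
\newcommand{\Wp}{W_{\geq 1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}

\title{On non-coherence of enveloping algebras of graded simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
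We give a short proof of the theorem of Sierra and Timmins that $\Ua(\mf g)$ is not
(graded) coherent when $\mf g$ is an infinite-dimensional $\ZZ$-graded simple Lie algebra
of polynomially bounded growth, other than one of the two Witt algebras. Like the original,
it starts from Mathieu's classification. The rest is a choice of two elements of $\mf g$
and a dimension count in a Poincar\'e--Birkhoff--Witt basis. By a separate argument, we
show that the enveloping algebras of the two Witt algebras are not (graded) coherent
either, which answers a question of the same authors.
\end{abstract}

\tableofcontents

\section{Introduction}

Sierra and Walton conjectured that the enveloping algebra of an infinite-dimensional Lie
algebra is never Noetherian, and proved this for $\ZZ$-graded simple Lie algebras of
polynomial growth \cite{SW14}. Coherence is a weaker condition, which asks only that
finitely-generated one-sided ideals be finitely-presented. Enveloping algebras of abelian
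and of free Lie algebras satisfy it. Sierra and Timmins \cite{ST26} recently asked which
enveloping algebras are coherent, and in particular studied the following.

\begin{question}\label{question}
Can an infinite-dimensional $\ZZ$-graded simple Lie algebra of polynomially bounded growth
have a coherent enveloping algebra?
\end{question}

Their main theorem rules out all candidates except the Witt algebra
$W=\Der\kk[t,t^{-1}]$ and its one-sided version $\WW_1=\Der\kk[t]$. Our first aim is a
simpler proof of that theorem, which we state in a slightly more precise form.

\begin{thm}[{cf.\ \cite[Theorem 1.2]{ST26}}]\label{main}
Suppose that $\kk$ is algebraically closed of characteristic zero. Let $\mf g$ be an
infinite-dimensional $\ZZ$-graded simple Lie algebra over $\kk$ of polynomially bounded
growth, isomorphic to neither $W$ nor $\WW_1$. Then there are homogeneous $x,y\in\mf g$
such that the left ideal $\Ua(\mf g)x+\Ua(\mf g)y$ is not finitely-presented. In
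particular, $\Ua(\mf g)$ is neither coherent nor graded coherent.
\end{thm}

We keep two ingredients of the proof in \cite{ST26}. One is Mathieu's classification
\cite{Mat92}. The other is the idea of finding inside $\mf g$ the \emph{shift algebra},
which has basis $x,y_0,y_1,\dots$ and brackets $[x,y_i]=y_{i+1}$, $[y_i,y_j]=0$. The
remaining steps are replaced as follows.

\begin{itemize}
\item In \cite{ST26}, the shift algebra is handled by combining Fialowski's theorem that it
is not finitely-presented \cite{Fia83}, a comparison of Lie and associative presentations,
and a result on presentations of connected graded algebras. We use none of these. We write
down relations between $x$ and $y$ and count them.
\item There, untwisted loop algebras are treated first, and twisted ones are reduced to
them using structure theory from \cite{BS25}. Here one eigenvector deals with both.
\item There, each of the four series of Cartan type has its own calculation. Here one
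formula serves for all four.
\end{itemize}

Our count is an elementary version of the known fact that the shift algebra has
infinite-dimensional second cohomology; see \cite{FM06}, and see \cite{BG99} for finite
presentation of metabelian Lie algebras in general.

Our second aim is to settle the two excluded cases, which are left open in
\cite[Question 1.9]{ST26}. Both algebras contain the positive Witt algebra
$\Wp=t^2\kk[t]\frac{d}{dt}$.

\begin{thm}\label{witt}
Over any field of characteristic zero, none of $\Ua(\Wp)$, $\Ua(\WW_1)$ and $\Ua(W)$ is
coherent or graded coherent.
\end{thm}

Thus Question \ref{question} has a negative answer over an algebraically closed field of
characteristic zero. We prove Theorem \ref{witt} by constructing a finitely-presented
$\Ua(\Wp)$-module with infinite-dimensional second homology. The module is modelled on the
action of $\Wp$ on the Jordan plane through the homomorphisms of \cite{SW16}. The
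construction is guided by the homology computations of Goncharova \cite{Gon73} and Feigin
and Fuchs \cite{FF80}, although we check directly the little that we need.

Section \ref{background} fixes conventions and records one standard lemma. Theorem
\ref{main} is proved in subsections \ref{shift} and \ref{simple}, and subsection
\ref{loops} recovers the theorem of \cite{ST26} on arbitrary loop algebras. Section
\ref{wittsection} proves Theorem \ref{witt}, and plays no part in the proof of Theorem
\ref{main}.

\section{Background and notation}\label{background}

We work over a field $\kk$, and abbreviate Poincar\'e--Birkhoff--Witt to PBW. A (graded)
ring is \emph{(graded) left coherent} if its finitely-generated (graded) left ideals are
all finitely-presented. The antipode makes the left and right notions agree for enveloping
algebras, so we consider only left modules. By Schanuel's lemma, a module is
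finitely-presented exactly when the relations on any one finite generating set form a
finitely-generated module.

A $\ZZ$-graded Lie algebra $\mf g$ is \emph{graded simple} if it is not abelian and has no
non-zero proper graded ideal. It has \emph{polynomially bounded growth} if $\dim\mf g_n$ is
bounded by a polynomial in $|n|$.

The next lemma is the usual faithful flatness argument; compare \cite{Har66}.

\begin{lemma}\label{descent}
Let $\mf h$ be a subalgebra of a Lie algebra $\mf g$, and let $a_1,\dots,a_r\in\Ua(\mf h)$.
Then $\sum\Ua(\mf g)a_i$ is finitely-presented over $\Ua(\mf g)$ if and only if
$\sum\Ua(\mf h)a_i$ is finitely-presented over $\Ua(\mf h)$.
\end{lemma}
\begin{proof}
By PBW, $\Ua(\mf g)$ is a free right $\Ua(\mf h)$-module. So if $K$ is the module of
relations among the $a_i$ over $\Ua(\mf h)$, then the module of relations over $\Ua(\mf g)$
is $\Ua(\mf g)\otimes_{\Ua(\mf h)}K$. This is finitely-generated if $K$ is. Conversely, any
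finite generating set lies in $\Ua(\mf g)\otimes_{\Ua(\mf h)}K'$ for some
finitely-generated $K'\subseteq K$, and then freeness forces $K'=K$.
\end{proof}

\section{Non-coherence of enveloping algebras}

\subsection{Relations in the shift algebra}\label{shift}

In this subsection $\kk$ is arbitrary.

\begin{proposition}\label{count}
Let $x,y$ be elements of a Lie algebra $\mf g$, and put $y_i=(\ad x)^i(y)$ for $i\geq0$. If
the $y_i$ are linearly independent and commute with one another, then
$\Ua(\mf g)x+\Ua(\mf g)y$ is not finitely-presented.
\end{proposition}
\begin{proof}
The element $x$ is not in the span of the $y_i$, since $[x,y]\neq0$. By Lemma
\ref{descent}, we may assume that $x,y_0,y_1,\dots$ is a basis of $\mf g$. Put
$U=\Ua(\mf g)$. As $U$ is a domain, a relation $vx+uy=0$ is determined by $u$. So the module
of relations is isomorphic to the left ideal
\[ J=\{u\in U\mid uy\in Ux\}, \]
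and we must show that $J$ is not finitely-generated.

Bigrade $U$ by $\deg x=(0,1)$ and $\deg y_i=(1,i)$; then $J$ is bigraded. By PBW, we have
$U=\kk[y_0,y_1,\dots]\oplus Ux$. Since $xy_j=y_{j+1}+y_jx$, induction on $j$ gives
\[ x^jy\equiv y_j \qquad\text{and hence}\qquad y_ix^jy\equiv y_iy_j \pmod{Ux}. \]
The first congruence shows that $J_{(0,n)}=0$ for all $n$. So if $J$ is generated by $m$
homogeneous elements, then $J_{(1,n)}$ is spanned by at most $m$ elements, each a power of
$x$ times a generator. But $y_iy_j=y_jy_i$, so the second congruence shows that $J_{(1,n)}$
contains the linearly independent elements
\[ y_ix^{n-i}-y_{n-i}x^i,\qquad 0\leq i<n/2. \]
For $n>2m$ this is a contradiction.
\end{proof}

\subsection{Graded simple Lie algebras of polynomial growth}\label{simple}

Now let $\kk$ be algebraically closed of characteristic zero.

\begin{thm}[Mathieu \cite{Mat92}]\label{mathieu}
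An infinite-dimensional $\ZZ$-graded simple Lie algebra of polynomially bounded growth is
isomorphic to one of the following.
\begin{enumerate}
\item[(a)] A possibly twisted loop algebra $\bigoplus_{j\in\ZZ}\mf h_jt^j$. Here $\mf h$ is
finite-dimensional and simple, $\zeta$ is a primitive $r$th root of unity, and $\mf h_j$ is
the $\zeta^j$-eigenspace of an automorphism of $\mf h$ of order $r\geq1$.
\item[(b)] One of these Lie algebras of polynomial vector fields on affine $n$-space, with
$n\geq2$:
\begin{itemize}
\item $\WW_n$, consisting of all vector fields;
\item $\mathbb S_n$, consisting of those with zero divergence;
\item $\mathbb H_n$ for $n=2m$, consisting of those whose Lie derivative kills
$\sum_{i=1}^m dp_i\wedge dq_i$;
\item $\mathbb K_n$ for $n=2m+1$, consisting of those whose Lie derivative sends
$\alpha=dz-\sum_{i=1}^m q_i\,dp_i$ to a polynomial multiple of $\alpha$.
\end{itemize}
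\item[(c)] $\WW_1$ or $W$.
\end{enumerate}
\end{thm}

As in \cite{ST26}, we read this as a classification of graded Lie algebras. The gradings
come from assigning a degree to $t$, or degrees to the coordinates so that the defining form
is homogeneous. The choice of degrees will not matter.

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to find homogeneous $x,y$ as in Proposition \ref{count} in cases (a) and (b).

(a) The centraliser in $\mf h$ of a maximal ad-diagonalisable subalgebra of $\mf h_0$ is a
Cartan subalgebra of $\mf h$ \cite[Lemma 8.1]{Kac90}. In particular, $\mf h_0$ contains a
non-zero semisimple element $a$ of $\mf h$. As $\ad a$ preserves each $\mf h_j$, there is a
non-zero $e$ in some $\mf h_j$ with $[a,e]=ce$ and $c\neq0$. Take $x=at^r$ and $y=et^j$.
The elements $y_i=c^ie\,t^{j+ri}$ are linearly independent and commute.

(b) In types $\WW$ and $\mathbb S$, let $p,q$ be two of the coordinates. In types
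$\mathbb H$ and $\mathbb K$, let $p=p_1$ and $q=q_1$. Take the homogeneous vector fields
\[ x=p^2\del_p-2pq\,\del_q,\qquad y=\del_q+p\,\del_z, \]
where, here and below, terms in $\del_z$ are omitted except in type $\mathbb K$. In the
first three types, $x$ and $y$ are divergence-free fields in the $(p,q)$-plane, so they
preserve $dp\wedge dq$ and lie in $\mf g$. In type $\mathbb K$, they lie in $\mf g$ because
their Lie derivatives send $\alpha$ to $2pq\,dp-q\,d(p^2)=0$ and $dp-dp=0$ respectively.
From $[x,p^i\del_q]=(i+2)p^{i+1}\del_q$ and $[x,p^i\del_z]=ip^{i+1}\del_z$, we obtain
\[ y_i=(i+1)!\,p^i\del_q+i!\,p^{i+1}\del_z. \]
These fields are linearly independent. They commute because they kill $p$ and their
coefficients depend only on $p$.
\end{proof}

\begin{remark}
The term in $\del_z$ is needed. The contact case in \cite{ST26} uses fields written there as
$x_1^iD_{m+1}$ with $i\geq2$, and these do not preserve the contact structure. The
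calculation above repairs that step.
\end{remark}

\subsection{Other loop algebras}\label{loops}

Proposition \ref{count} can also be used in the argument of \cite{ST26} for loop algebras of
arbitrary finite-dimensional Lie algebras, which then runs as follows.

\begin{corollary}[{\cite[Theorem 1.3]{ST26}}]
For a finite-dimensional Lie algebra $\mf h$ over any field, the ring
$U=\Ua(\mf h[t,t^{-1}])$ is (graded) coherent exactly when $\mf h$ is nilpotent.
\end{corollary}
\begin{proof}
If $\mf h$ is nilpotent, then so is $\mf h[t,t^{-1}]$. Any finite subset of $U$ therefore
lies in the Noetherian ring $\Ua(\mf n)$ for some finite-dimensional subalgebra $\mf n$, and
Lemma \ref{descent} shows that $U$ is coherent.

Otherwise, Engel's theorem gives a finite extension $\ell$ of $\kk$ and
$a,e\in\ell\otimes\mf h$ with $[a,e]=ce\neq0$ for some $c\in\ell$. By Proposition
\ref{count}, the graded left ideal of $\ell\otimes U$ generated by $at$ and $e$ is not
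finitely-presented. Since $\ell\otimes U$ is free of finite rank over $U$, this ideal is
finitely-generated but not finitely-presented over $U$. It is a graded submodule of a free
$U$-module of finite rank, so $U$ is neither coherent nor graded coherent.
\end{proof}

\section{Non-coherence for the Witt algebras}\label{wittsection}

In this section, $\kk$ is any field of characteristic zero and $\del=d/dt$. The Lie algebra
$\Wp$ has basis $e_n=t^{n+1}\del$ for $n\geq1$, with $e_n$ in degree $n$, so $A=\Ua(\Wp)$ is
connected graded. We use standard facts on Lie algebra homology from
\cite[Chapter 7]{Wei94}.

\subsection{Homology of some subalgebras of codimension one}

For polynomials $F,f,g\in\kk[t]$, we have
\begin{equation}\label{bracket}
[Ff\del,Fg\del]=F^2(fg'-f'g)\del.
\end{equation}
Taking $f=1$ shows that the derived subalgebra of $F\kk[t]\del$ is $F^2\kk[t]\del$.

For $c\in\kk$, define
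\[ \mf n_c=t^2(t-c)\kk[t]\del\subseteq\Wp,\qquad \chi_c(f\del)=-5f'(c). \]
Since $(fg'-f'g)'=fg''-f''g$, the functional $\chi_c$ is a character of $(t-c)\kk[t]\del$,
and so of $\mf n_c$. Let $\kk_c$ be the corresponding one-dimensional module. Then
$H_*(\mf n_c,\kk_c)$ is the homology of $\bigwedge^*\mf n_c$ under the Chevalley--Eilenberg
differential. In low degrees, this is given by $d(a)=\chi_c(a)$ and
\begin{align*}
d(a\wedge b)&=\chi_c(a)b-\chi_c(b)a+[a,b],\\
d(a_1\wedge a_2\wedge a_3)&=\sum_{\text{cyclic}}
 \big(\chi_c(a_1)\,a_2\wedge a_3+[a_1,a_2]\wedge a_3\big).
\end{align*}
The constant $5$ is chosen because it is a degree in which $H_2(\Wp,\kk)$ is non-zero,
whereas $H_0(\Wp,\kk)$ and $H_1(\Wp,\kk)$ live in degrees $0$, $1$ and $2$ \cite{Gon73}.

\begin{lemma}\label{fibres}
For $q=0,1$, the space $H_q(\mf n_0,\kk_0)$ is finite-dimensional and
$H_q(\mf n_1,\kk_1)=0$. However, $H_2(\mf n_1,\kk_1)\neq0$.
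\end{lemma}
\begin{proof}
The character $\chi_0$ vanishes on $\mf n_0=t^3\kk[t]\del$. So $H_0(\mf n_0,\kk_0)=\kk$, and
$H_1(\mf n_0,\kk_0)=t^3\kk[t]\del/t^6\kk[t]\del$ by \eqref{bracket}.

Now take $c=1$, and put $u=t-1$, $F=t^2u^2$ and $h=t^2u\del\in\mf n_1$. Since
$\chi_1(h)=-5$, we have $H_0(\mf n_1,\kk_1)=0$.

The space of $1$-cycles is $\mf m=F\kk[t]\del$. The boundaries include
$[\mf m,\mf m]=F^2\kk[t]\del$, and also $d(h\wedge b)=(\ad h-5)(b)$ for all $b\in\mf m$. We
compute that
\[ [h,t^iu^j\del]=t\big((i-2)u+(j-1)t\big)\,t^iu^j\del. \]
Hence $\ad h$ preserves the chain of subspaces $t^iu^j\kk[t]\del$ with
\[ (i,j)=(2,2),\ (3,2),\ (4,2),\ (4,3),\ (4,4), \]
which runs from $\mf m$ to $[\mf m,\mf m]$. It acts on the four successive one-dimensional
quotients by $0,0,1,2$. Thus $\ad h-5$ is invertible on $\mf m/[\mf m,\mf m]$, and
$H_1(\mf n_1,\kk_1)=0$.

Finally, consider
\[ \gamma=F\del\wedge Fu^3\del-3\,Fu\del\wedge Fu^2\del\in\textstyle\bigwedge^2\mf m. \]
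By \eqref{bracket}, $d\gamma=F^2(3u^2-3u^2)\del=0$. We show that $\gamma$ is not a boundary
even for the larger Lie algebra $u\kk[u]\del$. This has basis $b_i=u^{i+1}\del$ for
$i\geq0$, with $[b_i,b_j]=(j-i)b_{i+j}$ and $\chi_1(b_i)=-5\delta_{i0}$. So $d$ preserves
the sum of the indices. The basic $3$-chains with index sum $5$ are
$b_0\wedge b_1\wedge b_4$ and $b_0\wedge b_2\wedge b_3$, and for $0<i<j$ we have
\[ d(b_0\wedge b_i\wedge b_j)=(i+j-5)\,b_i\wedge b_j+(j-i)\,b_{i+j}\wedge b_0. \]
Therefore $b_2\wedge b_3$ has coefficient zero in every boundary. But $\gamma$ equals
$b_1\wedge b_4-3\,b_2\wedge b_3$ plus terms of larger index sum.
\end{proof}

\subsection{Proof of Theorem \ref{witt}}

We assemble the modules induced from the $\kk_c$ into one graded module. Let $s$ be a
variable of degree one, and form the graded Lie algebras over $\kk[s]$
\[ \mf L=\kk[s]\otimes\Wp=t^2\kk[s,t]\del,\qquad \mf N=(t-s)\mf L. \]
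The elements $e_{n+1}-se_n$ form a $\kk[s]$-basis of $\mf N$, and
$\mf L=\kk[s]e_1\oplus\mf N$. The degree-preserving character
$f\del\mapsto-5(\del f)|_{t=s}$ makes $\kk[s]$ an $\mf N$-module. Taking enveloping algebras
over $\kk[s]$, define
\[ M=\Ua(\mf L)\otimes_{\Ua(\mf N)}\kk[s]. \]
This is a non-negatively graded $A$-module with a commuting action of $s$. By PBW, it is
free over $\kk[s]$ on the powers of $e_1$. Specialising $s$ to $c\in\kk$ gives an exact
sequence of $A$-modules
\begin{equation}\label{special}
0\to M\xrightarrow{\,s-c\,}M\to A\otimes_{\Ua(\mf n_c)}\kk_c\to0.
\end{equation}
Write $H_q=H_q(\Wp,M)=\Tor_q^A(\kk,M)$, which is a non-negatively graded $\kk[s]$-module.

\begin{proposition}\label{module}
The spaces $H_0$ and $H_1$ are finite-dimensional, and $H_2$ is not.
\end{proposition}
\begin{proof}
By Shapiro's lemma, the $q$th homology of the induced module in \eqref{special} is
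$H_q(\mf n_c,\kk_c)$. So the long exact sequence gives
\begin{equation}\label{les}
0\to H_q/(s-c)H_q\to H_q(\mf n_c,\kk_c)\to\Ker\big(s-c\colon H_{q-1}\to H_{q-1}\big)\to0.
\end{equation}
Let $q\leq1$, and apply Lemma \ref{fibres}. Taking $c=0$ shows that $H_q/sH_q$ is
finite-dimensional, so $H_q$ is finitely-generated over $\kk[s]$ by the graded Nakayama
lemma. Taking $c=1$ shows that $H_q=(s-1)H_q$. Hence $H_q$ is a finitely-generated torsion
$\kk[s]$-module, and so is finite-dimensional.

Suppose that $H_2$ is also finite-dimensional. Since $s$ raises degree, it is nilpotent on
$H_1$ and $H_2$, so $s-1$ is invertible on both. Then \eqref{les} gives
$H_2(\mf n_1,\kk_1)=0$, contrary to Lemma \ref{fibres}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{witt}]
Since $A$ is connected graded, $M$ has a minimal graded free resolution $P_\bullet$, with
$P_q\cong A\otimes H_q$. By Proposition \ref{module}, $P_0$ and $P_1$ are
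finitely-generated, but the kernel of $P_1\to P_0$ is not. So the image of $P_1$ is a
finitely-generated graded submodule of $P_0$ which is not finitely-presented. No such
submodule of a free module of finite rank exists over a graded coherent ring.

Thus some finite set of homogeneous elements of $A$ generates a left ideal which is not
finitely-presented. By Lemma \ref{descent}, the same elements generate such a left ideal in
$\Ua(\WW_1)$ and in $\Ua(W)$.
\end{proof}

\end{document}
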